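\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\A}{\mathcal A}
\newcommand{\vv}{\mathsf v}

\title{Positive solutions of every mass for the $L^2$-supercritical\\ NLS equation on metric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p>6$ and let $\G$ be a connected, locally finite metric graph whose edge lengths are bounded below. We prove that, for every $\mu>0$, the equation $u''+u^{p-1}=\lambda u$ with Kirchhoff conditions has a positive solution of mass $\mu$ with positive energy and $\lambda>0$. This removes both the small mass assumption and the topological assumptions from the existence theorems of Dovetta, Jeanjean and Serra. We also prove a dichotomy. If $\G$ is a finite tree with at most one vertex of odd degree, the positive solutions of mass $\mu$ have bounded energy. On every other graph, compact or not, there are infinitely many of them, with energy tending to $+\infty$.
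\end{abstract}

\section{Introduction}

As in \cite{DJS}, let $\mathbf G$ be the class of connected metric graphs with at most countably many edges, in which every vertex has finite degree and every edge has length at least some $\ell_0>0$. Edges may be half-lines, and a loop counts twice in the degree. Given $\G\in\mathbf G$, $p>6$ and $\mu>0$, we look for $u\in H^1(\G)$ and $\lambda\in\R$ such that
\begin{equation}\label{P}
\begin{cases}
u''+u^{p-1}=\lambda u&\text{on every edge},\\
\sum_{e\succ\vv}\frac{du}{dx_e}(\vv)=0&\text{at every vertex }\vv,\\
u>0\text{ on }\G,\quad \|u\|_2^2=\mu .
\end{cases}
\end{equation}
The second line is the Kirchhoff condition: the outgoing derivatives sum to zero. The energy
\[
E(u)=\frac12\|u'\|_2^2-\frac1p\|u\|_p^p
\]
is unbounded below on the mass constraint, because $p>6$.

\subsection*{Previous results}

Dovetta, Jeanjean and Serra \cite[Theorems 1.1 and 1.2]{DJS} proved that \eqref{P} has a solution with $E(u)>0$ and $\lambda>0$ if $\mu$ is \emph{small} and $\G$ is either periodic, or noncompact with finitely many edges and a pendant or a signpost. They also found negative energy solutions for certain masses on two special classes of graphs \cite[Theorems 1.3 and 1.4]{DJS}.

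The preprint of Borthwick and Boussa\"id \cite{BB} states that, on a noncompact graph, one solution exists for every $\mu$ under two hypotheses: the bottom of the spectrum of the Laplacian is $0$, and there is no positive $H^1$ solution with $\lambda=0$. These hold for graphs with a half-line and for $\Z$-periodic graphs. We do not use this result.\footnote{Its proof appears to us to be incomplete. As stated in the arXiv version, its compactness lemma would make the integer translates of a soliton precompact in $H^1(\R)$. Corollary \ref{cor} gives an independent proof for graphs in $\mathbf G$.}

On compact graphs, Chang, Jeanjean and Soave \cite{CJS} found a nonconstant positive solution for small $\mu$. Jeanjean and Song \cite{JS} found multiple sign-changing solutions for small $\mu$, and Galant and Weth \cite{GW} found infinitely many sign-changing solutions for every $\mu$. For the different equation in which the nonlinearity acts only on the compact core of a noncompact graph, every mass is covered by \cite{BCJS,CGJT}. Positive solutions with a fixed number of peaks and large prescribed $\lambda$ are constructed in \cite{CDPS}; for $p>6$ such solutions have small mass.

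\subsection*{New results}

A vertex of degree $2$ can be removed by merging its edges, without changing \eqref{P} or leaving the class $\mathbf G$. \emph{From now on all such vertices are removed}, except that we keep one if $\G$ is a line or a circle.

\begin{definition}
A graph $\G\in\mathbf G$ is \emph{exceptional} if it is a tree with finitely many edges and at most one vertex of odd degree.
\end{definition}

A compact tree has at least two vertices of degree $1$, so an exceptional graph has $N\ge1$ half-lines. Let $\phi$ be the even positive solution of $\phi''=\phi-\phi^{p-1}$ in $H^1(\R)$, and put
\[
m=\|\phi\|_{L^2(\R)}^2,\qquad \sigma=\frac{p-6}{p-2}\in(0,1).
\]

\begin{theorem}\label{main}
Let $\G\in\mathbf G$, $p>6$ and $\mu>0$ be arbitrary.
\begin{itemize}
\item[(a)] If $\G$ is not exceptional, then \eqref{P} has infinitely many solutions. More precisely, for all large integers $k$ it has a solution $(u_k,\lambda_k)$, and as $k\to\infty$
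\[
\lambda_k\sim\Big(\frac{2km}{\mu}\Big)^{2/\sigma},\qquad
E(u_k)\sim\frac{p-6}{2(p+2)}\,\mu\lambda_k\to+\infty .
\]
\item[(b)] If $\G$ is exceptional and has $N$ half-lines, then \eqref{P} has a solution with
\[
\lambda=\Big(\frac{Nm}{2\mu}\Big)^{2/\sigma},\qquad E(u)=\frac{p-6}{2(p+2)}\,\mu\lambda .
\]
Moreover, $\lambda$ and $E(u)$ are bounded on the set of all solutions of \eqref{P}.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
For every $\G\in\mathbf G$, every $p>6$ and every $\mu>0$, problem \eqref{P} has a solution with $E(u)>0$ and $\lambda>0$.
\end{corollary}

The corollary is the conclusion of \cite[Theorems 1.1 and 1.2]{DJS} with no restriction on the mass or on the graph. It needs neither hypothesis of \cite{BB}. For example, it covers $\Z^d$-periodic graphs for all $d$, and regular trees, whose spectrum starts above $0$. It also extends the existence statement of \cite{CJS} to all masses, since constant functions have negative energy.

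To our knowledge, Theorem \ref{main} is the first result that gives infinitely many \emph{positive} solutions of each mass on general graphs, and the first to identify the graphs on which their energy is unbounded. Part (a) applies to every compact graph, every graph with a cycle, and every periodic graph other than the line. On exceptional graphs multiplicity can fail: a star with an odd number of half-lines carries exactly one solution of each mass (see the end of Section \ref{sec:exc}).

We make no claim about the mountain pass level studied in \cite{DJS}. In fact, when $\G$ has finitely many edges, the Morse indices of the $u_k$ are unbounded by \cite[Corollary 1.4]{CDGJT}.

\subsection*{Method}

A soliton of frequency $\lambda$ has mass $m\lambda^{-\sigma/2}$. We reach the mass $\mu$ by using $2k$ solitons, with $\lambda$ of order $k^{2/\sigma}$. Since $\sigma<1$, we have $k\ll\sqrt\lambda$, so all of them fit, well separated, on a fixed path or cycle. The parity of the degrees decides whether such a train of solitons can pass through a vertex or end there. The linearized problem is badly conditioned, but it loses only a factor $e^{o(\sqrt\lambda)}$, while the error of our approximate solution is $e^{-c\sqrt\lambda}$. This is done in Section \ref{sec:train}. Some infinite trees have no suitable path or cycle, and there we put the solitons on separate edges (Section \ref{sec:tree}).

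Several ideas come from earlier work. The pairing of shifted solitons at a vertex comes from star graphs \cite{ACFN}, and is used in Galant's example \cite[Theorem 1.4]{DJS}. The reduction is of the type introduced in \cite{FW}, with the number of bumps as the large parameter as in \cite{WY}. Normalized multibump solutions for periodic potentials appear in \cite{AW}. Matching a pulse on an edge with a small solution outside it follows \cite{BMP,KP}. The proofs below use only textbook theorems.

\section{Preliminaries}

\subsection{Scaling}

Write $\lambda=R^2$ with $R>0$, and let $\G_R$ be $\G$ with all lengths multiplied by $R$. If
\begin{equation}\label{scale}
u(x)=R^{2/(p-2)}V(Rx),
\end{equation}
then $\|u\|_2^2=R^{-\sigma}\|V\|_2^2$ and $E(u)=R^{2-\sigma}E(V)$. So $(u,R^2)$ solves \eqref{P} if and only if $V\in H^1(\G_R)$ is positive, satisfies the Kirchhoff conditions, and
\begin{equation}\label{PR}
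V''=V-V^{p-1}\ \text{ on every edge},\qquad \|V\|_2^2=\mu R^\sigma .
\end{equation}
It suffices to check $V\ge0$. Indeed, at a zero of $V$ the outgoing derivatives are nonnegative and sum to zero. Hence $V$ vanishes on the adjacent edges by ODE uniqueness, and then everywhere by connectedness, contrary to the mass condition.

For a solution of \eqref{PR},
\begin{equation}\label{back}
\lambda=\big(\|V\|_2^2/\mu\big)^{2/\sigma},\qquad E(u)=\mu\lambda\,E(V)/\|V\|_2^2 .
\end{equation}
Set
\[
W(t)=t^2-\tfrac2pt^p,\qquad M=(p/2)^{1/(p-2)},\qquad g=\sqrt W\ \text{ on }[0,M].
\]
Then $\phi(0)=M$, $\phi'=-g(\phi)$ on $[0,\infty)$, and $\phi,\phi',\phi'',\phi'''$ are $O(e^{-|x|})$. The identities $\|\phi'\|_2^2+m=\|\phi\|_p^p$ and $\|\phi'\|_2^2=m-\frac2p\|\phi\|_p^p$ give
\begin{equation}\label{Ephi}
E(\phi)=\frac{p-6}{2(p+2)}\,m>0,\qquad E(\phi)+\frac m2=\frac m{2-\sigma}.
\end{equation}
By \eqref{back} and \eqref{Ephi}, Theorem \ref{main}(a) follows once we find, for all large $k$, solutions $(V,R)$ of \eqref{PR} with
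\begin{equation}\label{goal}
\|V\|_2^2=2km\,(1+o(1)),\qquad E(V)=2kE(\phi)(1+o(1)).
\end{equation}

\subsection{Orbits near the soliton}

Along a nonnegative solution of $q''=q-q^{p-1}$, the \emph{level} $\nu=q'^2-W(q)$ is constant. For $\nu>-W(1)$, let $Q_\nu$ be the even solution of level $\nu$ with its maximum at $0$. Thus $Q_\nu(0)>1$ and $Q_0=\phi$. The function $Q_\nu$ is positive and decreasing on a maximal interval $[0,X_\nu)$. If $\nu>0$, then $X_\nu$ is its first zero. If $\nu=0$, then $X_\nu=\infty$. If $\nu<0$, then $Q_\nu$ is periodic with period $2X_\nu$ and takes values in $(0,M)$. As $\nu\to0$, continuous dependence gives $Q_\nu\to\phi$ in $C^2_{\rm loc}$, and so $X_\nu\to\infty$.

\begin{lemma}\label{int}
As $\nu\to0$ and $X\to\infty$ with $X\le X_\nu$, the integrals of $Q_\nu^2$, $Q_\nu'^2$, $Q_\nu^p$ over $[0,X]$ converge to the integrals of $\phi^2$, $\phi'^2$, $\phi^p$ over $[0,\infty)$.
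\end{lemma}

\begin{proof}
Only the tails need an estimate. Fix $a>0$ with $\phi(a)<1/2$. For small $\nu$ we have $0\le Q_\nu\le1/2$ on $[a,X]$, so $Q_\nu''\ge Q_\nu/2$ there. Hence
\[
\int_a^X\big(Q_\nu'^2+\tfrac12Q_\nu^2\big)\le\big[Q_\nu Q_\nu'\big]_a^X\le Q_\nu(a)|Q_\nu'(a)|\to\phi(a)|\phi'(a)|.
\]
The limit is as small as we wish if $a$ is large.
\end{proof}

For $0<h\le1$ and $0\le t\le1$, the time that $Q_{h^2}$ takes to descend from its maximum to the value $t$ is
\[
\tau(h,t)=\int_t^{Q_{h^2}(0)}\frac{da}{\sqrt{W(a)+h^2}} .
\]
It is continuous in $(h,t)$. The time $\tau(h,1)$ is bounded, since it extends continuously to $h=0$. As $\frac23a^2\le W(a)\le a^2$ on $[0,1]$, we obtain
\begin{equation}\label{tau}
\log\frac1{t+h}\le\tau(h,t)\le C_p\Big(1+\log\frac1h\Big).
\end{equation}

Next we consider periodic orbits. On $[0,1)$ we have
\[
g'(t)=(1-t^{p-2})\big(1-\tfrac2pt^{p-2}\big)^{-1/2}\in(0,1].
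\]
So $g|_{[0,1/2]}$ has an inverse $\psi\in C^2([0,a_0])$, where $a_0=g(1/2)$, with $\psi(0)=0$ and $\psi'(0)=1$. For $0<h<a_0$, let $q_h$ be the solution with $q_h(0)=\psi(h)$ and $q_h'(0)=0$. It is the translate of $Q_{-h^2}$ with a minimum at $0$. It is even and satisfies
\begin{equation}\label{qh}
q_h'^2=g(q_h)^2-h^2 .
\end{equation}
Let $T(h)$ be its period.

\begin{lemma}\label{period}
For small $h$ the function $T$ is $C^1$, and $hT'(h)\to-2$ as $h\to0$. In particular, $T(h)\sim2\log(1/h)$.
\end{lemma}

\begin{proof}
Write $T/2=T_1+T_2$, where $T_1$ is the time from the minimum to the value $1/2$, and $T_2$ is the time from $1/2$ to the maximum. By the implicit function theorem, $T_2$ is a $C^1$ function of the level $-h^2$ near $0$. So $hT_2'(h)\to0$. Substituting $a=g(q_h)$ gives
\[
T_1(h)=\int_h^{a_0}\frac{\psi'(a)\,da}{\sqrt{a^2-h^2}}=\int_0^{\operatorname{arcosh}(a_0/h)}\psi'(h\cosh\xi)\,d\xi .
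\]
We differentiate and then substitute $z=h\sinh\xi$:
\[
hT_1'(h)=-\frac{a_0\psi'(a_0)}{\sqrt{a_0^2-h^2}}+\int_0^{\sqrt{a_0^2-h^2}}\psi''\big(\sqrt{z^2+h^2}\big)\,dz\ \longrightarrow\ -\psi'(0)=-1 .\qedhere
\]
\end{proof}

The linearized equation $y''=(1-(p-1)q_h^{p-2})y$ has the solutions
\[
y_1=\partial_hq_h/\psi'(h),\qquad y_2=q_h'/q_h''(0),
\]
with Cauchy data $(1,0)$ and $(0,1)$ at $0$. Thus $y_1$ is even, $y_2$ is odd and $T$-periodic, and their Wronskian is $1$. Differentiating $q_h(x+T(h))=q_h(x)$ in $h$ gives
\begin{equation}\label{shear}
y_1(x+T)=y_1(x)+\kappa\,y_2(x),\qquad \kappa=-\frac{T'(h)q_h''(0)}{\psi'(h)} .
\end{equation}
Since $q_h''(0)\sim h$, Lemma \ref{period} shows that $\kappa\to2$ as $h\to0$. Also $q_h\to0$ locally uniformly, so $y_1\to\cosh$ and $y_2\to\sinh$ in $C^1_{\rm loc}$.

Finally, put $\theta_0=\operatorname{arcosh}(2/\sqrt3)$ and, for small $h$,
\[
\theta(h)=\int_0^{\theta_0}\psi'(h\cosh\xi)\,d\xi .
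\]
By the substitution used for $T_1$, this is the first positive time at which $g(q_h)=2h/\sqrt3$. So \eqref{qh} gives
\begin{equation}\label{theta}
2q_h'(\theta(h))=g\big(q_h(\theta(h))\big).
\end{equation}
As $h\to0$, we have $\theta(h)\to\theta_0$, and $\theta'(h)$ stays bounded.

\subsection{Tracks}

Call a vertex odd or even according to its degree in $\G$. A \emph{track} is a subgraph $P$ of one of the following types:
\begin{itemize}
\item[(A)] a simple path between two distinct odd vertices, whose interior vertices are all even;
\item[(B)] a simple cycle (possibly a loop) whose vertices are all even;
\item[(C)] a simple cycle (possibly a loop) with exactly one odd vertex.
\end{itemize}

\begin{lemma}\label{cases}
If $\G$ is not exceptional, then either it contains a track, or it is a tree with infinitely many vertices, all but at most one of which have degree at least $4$.
\end{lemma}

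\begin{proof}
If there are two odd vertices, follow a simple path from one to the other and stop at the first new odd vertex. This is a track of type (A). Otherwise there is at most one odd vertex, and every simple cycle is a track. If there is no cycle either, then $\G$ is a tree, and it is infinite because it is not exceptional. Its even vertices have degree at least $4$, since those of degree $2$ were removed.
\end{proof}

\section{Proof of Theorem \ref{main}(a) for graphs with a track}\label{sec:train}

Let $P$ be a track, of length $\ell$. In this section $k$ is large. The constants $C$ may change from line to line and depend only on $\G,P,p,\mu$. All estimates are uniform in the parameters $R$ and $s$ introduced below. We write $\langle\cdot,\cdot\rangle$ for the scalar product of $L^2(\G_R)$.

\subsection{The approximate solution}

Let
\[
R_k=(2km/\mu)^{1/\sigma},\qquad R\in I_k=[R_k/2,\,2R_k],\qquad L=R\ell/2 .
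\]
Then $L/k$ is of order $R^{1-\sigma}\to\infty$. By Lemma \ref{period} and the boundedness of $\theta'$, there is a unique small $h=h(k,R)$, of class $C^1$ in $R$, such that
\[
L=kT(h)\ \text{ in cases (A) and (B)},\qquad L=kT(h)-\theta(h)\ \text{ in case (C)}.
\]
Write $q=q_h$, $T=T(h)$ and $\theta=\theta(h)$. Since $T$ is of order $R^{1-\sigma}$ and $0<\sigma<1$,
\begin{equation}\label{scales}
h\to0,\qquad T=o(R),\qquad \max\{R,\,k,\,1/h\}\le e^{T}.
\end{equation}

Parametrize the copy of $P$ in $\G_R$ by $x\in[-L,L]$. In case (A), the points $\pm L$ are the two odd vertices. In cases (B) and (C) they represent the same vertex, which in case (C) is the odd one. Define
\[
U(x)=q(x+sT)\quad\text{on }P,
\]
where $s\in\R/\Z$ is a free parameter in case (B), and $s=0$ otherwise. We represent $s$ by a number in $[0,1]$.

Let $\rho=\ell_0R/6$. A \emph{branch} at a vertex $\vv$ of $P$ is the initial segment $[0,2\rho]$, starting at $\vv$, of an edge that is not in $P$. An edge with both ends on $P$ gives two branches. There are finitely many branches, and they meet each other and $P$ only at their origins. The number of branches at each vertex of $P$ is even, except at the odd vertex in case (C).

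Define $b_\vv>0$ by $\phi(b_\vv)=U(\vv)\in(0,M)$. By \eqref{qh} and the decay of $\phi'$,
\begin{equation}\label{bv}
|\phi'(b_\vv)|=g(U(\vv))\ge h,\qquad\text{and hence}\qquad b_\vv\le CT .
\end{equation}
Fix a smooth function $\chi_0:[0,2]\to[0,1]$ that equals $1$ on $[0,1]$ and vanishes near $2$, and let $\chi(x)=\chi_0(x/\rho)$. Group the branches at $\vv$ in pairs. On the two branches of each pair put
\[
U=\chi(x)\phi(x+b_\vv)\qquad\text{and}\qquad U=\chi(x)\phi(x-b_\vv).
\]
On the one unpaired branch in case (C) use the first formula. Set $U=0$ on the rest of $\G_R$.

The function $U$ is continuous, and $0\le U\le M$. Its support is compact and has measure at most $CR$. It satisfies the Kirchhoff conditions exactly. Indeed, the derivatives on paired branches cancel. The outgoing derivatives along $P$ cancel at every even vertex, and in case (A) we have $q'(\pm kT)=0$. At the odd vertex in case (C), the remaining derivatives sum to $2q'(\theta)-g(q(\theta))$, which is $0$ by \eqref{theta}.

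Let $D$ be the space of $w\in H^1(\G_R)$ that satisfy the Kirchhoff conditions and whose edgewise second derivative is in $L^2(\G_R)$. This is the domain of the self-adjoint Kirchhoff Laplacian. With the norm $\|w\|_D=\|-w''+w\|_2$ it is isometric to $L^2$. Since all edges of $\G_R$ are longer than $1$, we have $\|w\|_\infty+\|w\|_{H^1}\le C\|w\|_D$. Put
\[
\F(V)=-V''+V-V_+^{p-1},\qquad \LL w=\F'(U)w=-w''+w-(p-1)U^{p-2}w .
\]

On a branch where $U=\chi\,\phi(\cdot+b)$, with $b=\pm b_\vv$, let $\zeta=\chi\,\phi'(\cdot+b)$. The functions $\F(U)$ and $\LL\zeta$ (the latter computed on the branch) vanish outside the parts $[\rho,2\rho]$ of the branches. There they are bounded by $Ce^{b_\vv-x}$. By \eqref{scales} and \eqref{bv}, with $\gamma=\ell_0/7$,
\begin{equation}\label{res}
\|\F(U)\|_2\le e^{-\gamma R},\qquad \|\LL\zeta\|_{L^2(0,2\rho)}\le e^{-\gamma R}.
\end{equation}

In case (B), let $Z=q'(x+sT)$ on $P$ and $Z=0$ elsewhere. By Lemma \ref{int}, $1\le\|Z\|_2\le C\sqrt R$. In cases (A) and (C), let $Z=0$.

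\subsection{The linear estimate}

\begin{lemma}\label{linear}
If $w\in D$ and $\langle w,Z\rangle=0$, then $\|w\|_D\le e^{CT}\|\LL w\|_2$.
\end{lemma}

\begin{proof}
Let $f=\LL w$ and $\eta=\|f\|_2+e^{-\gamma R}\|w\|_2$. Write $a\approx a'$ when $|a-a'|\le e^{CT}\eta$. By \eqref{scales}, powers of $R$, $k$ and $1/h$ can be absorbed in $e^{CT}$.

\smallskip
\emph{Step 1: the branches.} On a branch, Green's formula gives
\[
\phi'(b)w'(0)-\phi''(b)w(0)=\int_0^{2\rho}(\zeta f-w\,\LL\zeta).
\]
By \eqref{res}, the right side is at most $C\eta$ in absolute value. So \eqref{bv} yields
\begin{equation}\label{robin}
w'(0)\approx\frac{\phi''(b)}{\phi'(b)}\,w(0).
\end{equation}
The quotient $\phi''/\phi'$ is odd, so the right sides of \eqref{robin} cancel on paired branches. By the Kirchhoff condition for $w$, the sum of its outgoing derivatives \emph{along $P$} is therefore $\approx0$ at every vertex of $P$, except at the odd vertex in case (C). There $\phi''(b_\vv)/\phi'(b_\vv)=-\beta$, where $\beta=g'(q(\theta))\to1$, and we get
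\begin{equation}\label{oddC}
w'(-L)-w'(L)-\beta w(L)\approx0 .
\end{equation}

\smallskip
\emph{Step 2: the track.} Gronwall's inequality gives $|y_i|+|y_i'|\le e^{CT}$ on $[0,T]$. By \eqref{shear}, a bound of the same form holds on $[-(k+1)T,(k+1)T]$. On $[-L,L]$ the function $w$ is continuous. It solves $\LL w=f$ away from a fixed finite number of vertices, where the jumps of $w'$ are $\approx0$. Since the Wronskian is $1$, variation of constants gives numbers $c_1,c_2$ with
\[
w(x)=c_1y_1(x+sT)+c_2y_2(x+sT)+w_0(x),\qquad |w_0|+|w_0'|\le e^{CT}\eta\ \text{ on }[-L,L].
\]
We claim that $c_1\approx0$ and $c_2\approx0$.

In case (A), Step 1 gives $w'(\pm kT)\approx0$. By \eqref{shear} this reads $\pm k\kappa c_1+c_2\approx0$. The claim follows because $\kappa\to2$.

In case (B), we have $w(L)=w(-L)$ and $w'(L)\approx w'(-L)$. By \eqref{shear},
\[
2k\kappa c_1\,y_2(sT)\approx0,\qquad 2k\kappa c_1\,y_2'(sT)\approx0 .
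\]
Since $y_1y_2'-y_1'y_2=1$, this gives $c_1\approx0$. Then $\langle w,Z\rangle=0$ gives $c_2\|Z\|_2^2/q''(0)\approx0$. As $0<q''(0)\le1\le\|Z\|_2$, we get $c_2\approx0$.

In case (C), the equality $w(L)=w(-L)$ and the parity of $y_1,y_2$ give $c_2y_2(L)\approx0$. Since $y_2(L)=-y_2(\theta)\to-\sinh\theta_0\neq0$, we get $c_2\approx0$. Now \eqref{oddC} becomes $c_1\big(2y_1'(L)+\beta y_1(L)\big)\approx0$. By \eqref{shear} and $L=kT-\theta$,
\begin{align*}
2y_1'(L)+\beta y_1(L)&=k\kappa\big(2y_2'(\theta)-\beta y_2(\theta)\big)-2y_1'(\theta)+\beta y_1(\theta)\\
&=2k\big(2\cosh\theta_0-\sinh\theta_0+o(1)\big)\to+\infty .
\end{align*}
So $c_1\approx0$.

The claim is proved, and it gives $|w|\le e^{CT}\eta$ on $P$.

\smallskip
\emph{Step 3: the whole graph.} By Step 2, \eqref{robin} and \eqref{bv}, we have $|w(0)|+|w'(0)|\le e^{CT}\eta$ on every branch. Fix $x_*>0$ with $(p-1)\phi(x_*)^{p-2}\le1/2$. Since $b_\vv\le CT$, Gronwall's inequality gives $|w|\le e^{CT}\eta$ on the part $[0,b_\vv+x_*]$ of each branch. So this bound holds on the whole set $\{(p-1)U^{p-2}>1/2\}$, which has measure at most $CR$. Testing $\LL w=f$ with $w$, we obtain
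\[
\|w'\|_2^2+\tfrac12\|w\|_2^2\le\|f\|_2\|w\|_2+e^{CT}\eta^2 .
\]
Hence $\|w\|_2\le e^{CT}\|f\|_2+e^{CT-\gamma R}\|w\|_2$. The last term can be absorbed because $T=o(R)$. Finally, $\|w\|_D\le\|f\|_2+C\|w\|_2$.
\end{proof}

In case (B), define
\[
\A:D\times\R\to L^2\times\R,\qquad \A(w,\alpha)=\big(\LL w-\alpha Z,\ \langle w,Z\rangle\big).
\]
In cases (A) and (C), the variable $\alpha$ and the second component are omitted here and below, so that $\A=\LL$.

\begin{lemma}\label{inverse}
The operator $\A$ is invertible. If $\A(w,\alpha)=(f,0)$, then $\|w\|_D+|\alpha|\le e^{CT}\|f\|_2$.
\end{lemma}

\begin{proof}
Since $U$ has compact support, $\A$ is a compact perturbation of an isomorphism. It therefore suffices to prove the estimate, which implies injectivity. In cases (A) and (C) the estimate is Lemma \ref{linear}.

In case (B), let $Y=T^{-1}\partial_sU\in D$. On $P$ we have $Y=Z$. On a branch at $\vv$ we have $Y=\pm(T^{-1}\partial_sb_\vv)\zeta$. Differentiating $\phi(b_\vv)=U(\vv)$ and using $|q'|\le g(q)$, we find $|T^{-1}\partial_sb_\vv|\le1$. Hence
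\[
\|Y\|_2\le C\sqrt R,\qquad \|\LL Y\|_2\le Ce^{-\gamma R},\qquad \langle Y,Z\rangle=\|Z\|_2^2\ge1 .
\]
Testing $\LL w=f+\alpha Z$ with $Y$ gives $|\alpha|\le C\sqrt R\,\|f\|_2+Ce^{-\gamma R}\|w\|_2$. Lemma \ref{linear} gives $\|w\|_D\le e^{CT}(\|f\|_2+|\alpha|)$. We combine these two bounds and use $T=o(R)$.
\end{proof}

\subsection{The nonlinear problem and the mass constraint}

Write $\F(U+w)=\F(U)+\LL w-\mathcal N(w)$. Then $\mathcal N(0)=0$, and on the unit ball of $D$
\[
\|\mathcal N(w)-\mathcal N(\tilde w)\|_2\le C\big(\|w\|_D+\|\tilde w\|_D\big)\|w-\tilde w\|_D .
\]
Consider the map that sends $w$ to the first component of $\A^{-1}(\mathcal N(w)-\F(U),0)$. By \eqref{res}, Lemma \ref{inverse} and $T=o(R)$, it sends the ball $\|w\|_D\le e^{-\gamma R/2}$ into the ball of half that radius, with Lipschitz constant at most $1/2$. So there is a unique pair $(w,\alpha)$, with $w$ in this ball, such that
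\begin{equation}\label{proj}
\F(U+w)=\alpha Z,\qquad\langle w,Z\rangle=0 .
\end{equation}

This pair depends in a $C^1$ way on $(R,s)$, once all functions are pulled back to the fixed graph $\G$ by dilation. Indeed, $h$ and the $b_\vv$ are $C^1$ in $(R,s)$, and hence so are $U\in D$ and $Z\in L^2$. The derivative of \eqref{proj} in $(w,\alpha)$ is $\A-(\mathcal N'(w),0)$, which is invertible by Lemma \ref{inverse} and a Neumann series. The assertion now follows from the implicit function theorem and uniqueness.

Let $V=U+w$, and let $u_{R,s}\in H^1(\G)$ correspond to $V$ by \eqref{scale}. Until positivity is established, we use the positive part of the function in the last term of $E$. The track carries $2k$ periods of $q$, up to two pieces of bounded length in case (C). The branches contribute $O(1)$ to the mass and the energy, and $w$ is exponentially small. So Lemma \ref{int} shows that $V$ satisfies \eqref{goal}, uniformly in $(R,s)$.

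Define the $C^1$ function
\begin{align*}
\Phi(R,s)&=E(u_{R,s})+\frac{R^2}2\big(\|u_{R,s}\|_2^2-\mu\big)\\
&=R^{2-\sigma}\Big(E(V)+\frac12\|V\|_2^2\Big)-\frac{\mu R^2}2 .
\end{align*}
By \eqref{goal}, \eqref{Ephi} and $2km=\mu R_k^\sigma$,
\[
\frac{\Phi(rR_k,s)}{\mu R_k^2}\ \longrightarrow\ \frac{r^{2-\sigma}}{2-\sigma}-\frac{r^2}2\qquad\text{uniformly in $r\in[1/2,2]$ and $s$.}
\]
Since $\sigma>0$, the limit has its unique maximum at $r=1$. The parameter $s$ ranges over a circle or a point. So for large $k$ the function $\Phi$ attains its maximum at a point $(R,s)$ with $R$ in the interior of $I_k$. Fix this point.

In case (B), \eqref{proj} gives
\[
0=\partial_s\Phi=R^{2-\sigma}\langle\F(V),\partial_sV\rangle=R^{2-\sigma}\alpha\,\langle Z,\partial_sV\rangle .
\]
Differentiating $\langle w,Z\rangle=0$ in $s$, we find
\[
\langle Z,\partial_sV\rangle=T\|Z\|_2^2-\langle\partial_sZ,w\rangle\ge T-CT\sqrt R\,e^{-\gamma R/2}>0 .
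\]
Hence $\alpha=0$. Thus $\F(V)=0$ in all three cases, and testing with the negative part of $V$ shows that $V\ge0$.

It follows that $u_{R,s}$ is a critical point of $E+\frac{R^2}2\|\cdot\|_2^2$ on $H^1(\G)$. The first expression for $\Phi$ then gives
\[
0=\partial_R\Phi=R\big(\|u_{R,s}\|_2^2-\mu\big).
\]
So $(V,R)$ solves \eqref{PR} and satisfies \eqref{goal}. This proves Theorem \ref{main}(a) when $\G$ has a track. \qed

\section{Proof of Theorem \ref{main}(a) for the remaining trees}\label{sec:tree}

By Lemma \ref{cases}, we may now assume that $\G$ is an infinite tree in which all vertices but at most one have degree at least $4$. By K\"onig's lemma, $\G$ contains an infinite simple path. After dropping an initial part, we may assume that all vertices of this path have degree at least $4$. The path has infinite length, so we can choose edges $e_j=[\vv_j^-,\vv_j^+]$, $j\ge1$, in order along it, with
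\begin{equation}\label{gap}
\operatorname{dist}_\G(\vv_j^+,\vv_{j+1}^-)\ge8|e_j| .
\end{equation}

Let $n=2k$ and $R\ell_0\ge2$. Removing the interiors of $e_1,\dots,e_n$ from $\G_R$ leaves $n+1$ components. For a component $\Gamma$, let $\partial\Gamma$ be the set of vertices $\vv_j^\pm$, $j\le n$, that lie in it. The sets $\partial\Gamma$ are $\{\vv_1^-\}$, $\{\vv_j^+,\vv_{j+1}^-\}$ for $j<n$, and $\{\vv_n^+\}$. At each of these vertices at least three edges of $\Gamma$ meet. Write $\|\cdot\|$ for the norm of $H^1(\Gamma)$. The inequality $\xi(0)^2\le\coth(1)\|\xi\|_{H^1(0,1)}^2$, together with $\coth(1)<3/2$, gives
\begin{equation}\label{trace}
\sum_{\vv\in\partial\Gamma}\xi(\vv)^2\le\frac12\|\xi\|^2,\qquad\|\xi\|_\infty\le2\|\xi\|\qquad\text{for }\xi\in H^1(\Gamma).
\end{equation}

\emph{Step 1: a small solution outside the chosen edges.} Let $\delta>0$ satisfy $(p-1)(10\delta)^{p-2}\le1/4$. Let $\mathbf h=(h_1,\dots,h_n)\in(0,\delta]^n$, and put $h_\vv=h_j$ for $\vv=\vv_j^\pm$. On each component $\Gamma$ we look for $z\in H^1(\Gamma)$ such that, for all $\xi\in H^1(\Gamma)$,
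\begin{equation}\label{ext}
\int_\Gamma(z'\xi'+z\xi)=\int_\Gamma z_+^{p-1}\xi+\sum_{\vv\in\partial\Gamma}\sqrt{g(z_+(\vv))^2+h_\vv^2}\ \xi(\vv).
\end{equation}
Let $S(z)\in H^1(\Gamma)$ be the Riesz representative of the right side. Since $g$ is $1$-Lipschitz on $[0,1]$, \eqref{trace} shows that $S$ has Lipschitz constant at most $\frac14+\frac12$ on the ball $\|z\|\le5\delta$. It also gives $\|S(0)\|\le\delta$. So $S$ has a unique fixed point $z$ in this ball, and $\|z\|\le4\delta$. By the contraction principle with parameters, $z$ depends continuously on $(\mathbf h,R)$, where different values of $R$ are compared by dilation. Testing \eqref{ext} with the negative part of $z$ gives $z\ge0$. Put
\[
t_j^\pm=z(\vv_j^\pm)\in[0,8\delta].
\]

We need a decay estimate. On the component containing $\vv_j^+$, let
\[
\omega=\exp\big(-\tfrac14\operatorname{dist}_{\G_R}(\cdot,\vv_j^+)\big),\qquad y=\omega z,
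\]
and take $\xi=\omega^2z$ in \eqref{ext}. We have $z'\xi'=y'^2-\omega'^2z^2\ge y'^2-y^2/16$, and the square root in \eqref{ext} is at most $z(\vv)+h_\vv$. By \eqref{trace},
\[
\|y\|^2\le\Big(\frac1{16}+\frac14+\frac12\Big)\|y\|^2+\|y\|\sum_{\vv\in\partial\Gamma}\omega(\vv)h_\vv .
\]
Since $t_j^+=y(\vv_j^+)\le\|y\|$, condition \eqref{gap} gives
\begin{equation}\label{decay}
t_j^+\le6\big(h_j+e^{-2R|e_j|}\big).
\end{equation}

\emph{Step 2: the pulses.} Let $\pi_j$ be the restriction of $Q_{h_j^2}$ to the interval $[-\tau(h_j,t_j^-),\tau(h_j,t_j^+)]$, whose length is
\[
\Lambda_j(\mathbf h,R)=\tau(h_j,t_j^-)+\tau(h_j,t_j^+).
\]
At the two ends, $\pi_j$ has the values $t_j^\pm$, and its derivatives pointing into the interval are $(g(t_j^\pm)^2+h_j^2)^{1/2}$. By \eqref{ext}, the outgoing derivatives of $z$ at $\vv_j^\pm$ sum to minus this number. Therefore, if $\Lambda_j=R|e_j|$ for all $j$, the functions $z$ and $\pi_j$ glue to a nonnegative $V\in H^1(\G_R)$ that solves $V''=V-V^{p-1}$ with Kirchhoff conditions.

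For any $(\mathbf h,R)$, let $\mathcal M$ and $\mathcal E$ be the sums of the masses and of the energies of the $n+1$ functions $z$ and the $n$ pulses $\pi_j$. Like the $\Lambda_j$, they are continuous in $(\mathbf h,R)$. The functions $z$ contribute $O(n\delta^2)$. Lemma \ref{int} applies to the pulses as $\delta\to0$, because $\tau(h_j,t_j^\pm)\ge\log(1/(9\delta))$. So, given $\varepsilon\in(0,1/2)$, we can fix $\delta$, depending only on $\varepsilon$ and $p$, such that for all $n$, $\mathbf h$ and $R$ as above
\begin{equation}\label{ME}
|\mathcal M-nm|<\varepsilon nm,\qquad|\mathcal E-nE(\phi)|<\varepsilon nE(\phi).
\end{equation}

\emph{Step 3: matching the lengths and the mass.} Define $R_\pm$ by $\mu R_\pm^\sigma=(1\pm\varepsilon)nm$. Take $n$ so large that
\[
R_-\ell_0>\max\big\{\log13,\ 2C_p(1+\log(1/\delta))\big\}.
\]
Then choose $\delta_*\in(0,\delta)$ with $\delta_*\le e^{-2R_+|e_j|}$ for all $j\le n$. On the box $[\delta_*,\delta]^n\times[R_-,R_+]$ the following inequalities hold.
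\begin{itemize}
\item If $h_j=\delta$, then $\Lambda_j<R|e_j|$, by \eqref{tau}.
\item If $h_j=\delta_*$, then $t_j^++h_j\le13e^{-2R|e_j|}$ by \eqref{decay}. So \eqref{tau} gives $\Lambda_j\ge2R|e_j|-\log13>R|e_j|$.
\item By \eqref{ME}, $\mathcal M>\mu R^\sigma$ if $R=R_-$, and $\mathcal M<\mu R^\sigma$ if $R=R_+$.
\end{itemize}
The Poincar\'e--Miranda theorem says that a continuous map from a box in $\R^{n+1}$ to $\R^{n+1}$ has a zero if, for each $i$, its $i$-th component has opposite signs on the two faces orthogonal to the $i$-th axis. Hence there is a point where $\Lambda_j=R|e_j|$ for all $j$ and $\mathcal M=\mu R^\sigma$.

This gives a solution of \eqref{PR} whose mass and energy satisfy \eqref{ME}, for every $k$ larger than a number depending on $\varepsilon$. Letting $\varepsilon\to0$ slowly as $k\to\infty$, we obtain \eqref{goal}. The proof of Theorem \ref{main}(a) is complete. \qed

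\section{Proof of Theorem \ref{main}(b)}\label{sec:exc}

Let $\G$ be exceptional. Root it at its odd vertex, or at any vertex if all are even, and orient the edges away from the root. Every other vertex has some even degree $2d$, with one incoming edge and $2d-1$ outgoing edges.

\subsection*{Existence}

Fix $R>0$. On each edge $e$ of $\G_R$ we set $V(x)=\phi(x+b_e)$, where $x$ is the distance from the initial vertex of $e$. The shifts $b_e$ are defined inductively. On the edges leaving the root, $b_e=0$. Suppose that $e$ ends at a vertex of degree $2d$, and let $b=b_e+R|e|$. Give the shift $b$ to $d$ of the outgoing edges, and the shift $-b$ to the other $d-1$. Since $\phi$ is even, $V$ is continuous. The Kirchhoff condition holds at the root because $\phi'(0)=0$. At the other vertices it reads
\[
-\phi'(b)+d\phi'(b)+(d-1)\phi'(-b)=0 .
\]

To compute the mass, use the odd function $K(b)=\int_0^b\phi^2$. A bounded edge carries the mass $K(b_e+R|e|)-K(b_e)$, and a half-line carries $m/2-K(b_e)$. In the sum over all edges, the terms that belong to the root vanish. Those that belong to any other vertex add up to $K(b)-dK(b)-(d-1)K(-b)=0$. Hence $\|V\|_2^2=Nm/2$ for every $R$. The same argument, applied to the energy density of $\phi$, gives $E(V)=NE(\phi)/2$. Now choose $R$ with $\mu R^\sigma=Nm/2$, and use \eqref{back} and \eqref{Ephi}.

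\subsection*{Boundedness}

Let $(u,\lambda)$ be any solution of \eqref{P}. If $\lambda\le0$, then on a half-line $u$ would be positive, concave and square integrable, which is impossible. So $\lambda=R^2>0$. Let $V$ be given by \eqref{scale}, and let $\nu_e$ be its level on the edge $e$. On half-lines, $\nu_e=0$.

We first bound the positive levels, arguing as in \cite[Lemma 2.6]{DJS}. Suppose that $\nu=\nu_e>0$, and let $a=Q_\nu(0)>M$. Since $V>0$ on $e$, and $1-t^p\ge1-t^2$ on $[0,1]$,
\begin{equation}\label{arch}
R\ell_0\le2X_\nu=2\int_0^1\frac{dt}{\sqrt{\frac2pa^{p-2}(1-t^p)-(1-t^2)}}\le\frac{\pi}{\sqrt{\frac2pa^{p-2}-1}} .
\end{equation}
On edges with $\nu_e\le0$ we have $V\le M$. In the original variables, it follows that
\begin{equation}\label{sup}
\|u\|_\infty^{p-2}\le\frac p2\Big(\lambda+\frac{\pi^2}{\ell_0^2}\Big).
\end{equation}

Now let $R$ be large, with a threshold depending only on $\G$ and $p$. Since $\nu=a^2(\frac2pa^{p-2}-1)$, \eqref{arch} shows that every positive level is at most $1$. Then $R\ell_0\le2\tau(\sqrt\nu,0)$, and \eqref{tau} gives
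\begin{equation}\label{upper}
\nu_e\le e^{-cR}\quad\text{for every edge }e,
\end{equation}
with $c>0$ depending only on $\G$ and $p$.

The lower bound on the levels uses parity. Let $\vv$ be a vertex other than the root, with incoming edge $e$. Suppose that the levels of its $2d-1$ outgoing edges are at most $\varepsilon$ in absolute value. If $V(\vv)\ge M$, then $\nu_e\ge0$. Otherwise let $g_\vv=g(V(\vv))\le1$. On each outgoing edge, the derivative of $V$ at $\vv$ lies within $\sqrt\varepsilon$ of $g_\vv$ or of $-g_\vv$. A sum of an odd number of terms $\pm g_\vv$ has absolute value at least $g_\vv$. So the Kirchhoff condition gives $|V_e'(\vv)|\ge g_\vv-2d\sqrt\varepsilon$, and therefore
\[
\nu_e=V_e'(\vv)^2-g_\vv^2\ge-4d\sqrt\varepsilon .
\]
We use this bound and \eqref{upper} inductively, starting from the half-lines and moving towards the root. Since the tree is finite, we obtain $|\nu_e|\le e^{-c'R}$ for every edge, with $c'=c'(\G,p)>0$.

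If $\nu_e\ge0$, then $V|_e$ is a translate of a piece of $Q_{\nu_e}$ restricted to $(-X_{\nu_e},X_{\nu_e})$. If $\nu_e<0$, then $e$ is bounded, and by Lemma \ref{period} the period of $Q_{\nu_e}$ is at least $c'R/2$. So $e$, whose length in $\G_R$ is $R|e|$, is covered by a bounded number of periods. In both cases Lemma \ref{int} bounds the mass of $V$ on $e$ independently of $R$ and $V$. Thus
\[
\mu R^\sigma=\|V\|_2^2\le C(\G,p)
\]
whenever $R$ is large. Since $\sigma>0$, this bounds $\lambda=R^2$ in terms of $\G$, $p$ and $\mu$.

Finally, testing the equation with $u$ gives $E(u)=(\frac12-\frac1p)\|u\|_p^p-\frac12\lambda\mu$. Since $\|u\|_p^p\le\mu\|u\|_\infty^{p-2}$, the energy is bounded by \eqref{sup}. This proves Theorem \ref{main}(b), and with it Corollary \ref{cor}. \qed

\medskip
\noindent\emph{Remark.} Suppose that $\G$ is a star with an odd number of half-lines. All levels vanish, so the outgoing derivatives at the centre $\vv$ equal $\pm g(V(\vv))$. They can sum to zero only if $V(\vv)=M$. So the solution constructed above is the only one of mass $\mu$, as is known from \cite{ACFN}. Thus Corollary \ref{cor} cannot be improved to give two solutions on every graph.

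\end{document}
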